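\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathscr L}

\title{\textbf{Sharp Scaling Laws for Circle Maps\\ with a Flat Interval}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the scalings $\tau_n$ of $C^2$ circle maps with a flat interval, for every critical exponent $\ell>1$ and every irrational rotation number. For $\ell\le2$ we find the asymptotics of $\log\tau_n$. At $\ell=2$ they are governed by Minkowski's question mark function, and $\log(1/\tau_n)$ has order between $n$ and $n\log n$. For $\ell>2$ we prove universal bounds with the optimal dependence on $\ell$, both as $\ell\downarrow2$ and as $\ell\to\infty$. The transition at $\ell=2$ is an essential singularity: eventually
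$(\ell-2)^{(2+o(1))/(\ell-2)}\le\tau_n\le2^{-(3/2+o(1))/(\ell-2)}$,
and both bounds are sharp for almost every rotation number.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Circle maps with a flat interval arise as return maps of Cherry flows on the torus \cite{MSMM} and as truncations of non-invertible circle maps. Their small-scale geometry depends on the order $\ell$ of the singularities at the ends of the flat interval, and it undergoes a phase transition at $\ell=2$. This paper describes the transition quantitatively. We ask how fast the geometry degenerates at and below the threshold, and what the best bounds are above it. No condition is imposed on the irrational rotation number. Its large partial quotients turn out to change the order of magnitude of the answer.

\subsection{Assumptions and Notations}
\paragraph{Hypotheses.} We work in the class $\LL$ of \cite{P2}. A map $f\in\LL$ is a continuous circle map of degree one which is constant on an arc $U=(c_-,c_+)$ and is $C^2$, with positive derivative, outside $\overline U$. To the right of $c_+$ it has the form $h_+((x-c_+)^\ell)$, and to the left of $c_-$ the form $h_-((c_--x)^\ell)$, where $h_\pm$ are local $C^2$ diffeomorphisms. The \emph{critical exponent} $\ell$ is always greater than $1$, and the rotation number $\rho=[0;a_1,a_2,\dots]$ is always irrational.

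\paragraph{Basic Notations.} Let $q_0=1$, $q_1=a_1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. For $i\ge1$ we write $\ul i$ for the point $f^i(U)$, and for $i\ge0$ we write $\ul{-i}$ for the interval $f^{-i}(\overline U)$. Set
\[
x_n=\operatorname{dist}(\ul{q_n},U),\qquad \tau_n=\frac{x_n}{x_{n-2}},\qquad t_n=\log\frac1{\tau_n}.
\]
The threshold in the phrase ``for $n$ large'' may depend on $f$. Constants depend on $f$ only when they carry the subscript $f$.

\paragraph{Combinatorics.} Define
\begin{equation}\label{omega}
\omega_{-1}=0,\qquad \omega_n=2^{1-a_{n+1}}\Big(1-\frac{\omega_{n-1}}2\Big),\qquad \theta_n=2-\omega_n-\omega_{n-1}.
\end{equation}
Then $\omega_n\in[0,1]$ and $\theta_n\in[\frac12,2]$. The number $\omega_n$ is the value of Minkowski's question mark function at $q_n/q_{n+1}=[0;a_{n+1},\dots,a_1]$. Only the recursion \eqref{omega} will be used.

\subsection{Discussion and Statement of the Results}
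Graczyk, Jonker, \'Swi\c atek, Tangerman and Veerman \cite{GJSTV} discovered that $\tau_n\to0$ for $\ell\le2$, whereas $\inf\tau_n>0$ for $\ell>2$ and $\rho$ of bounded type. Palmisano \cite{P1} removed their assumption on the Schwarzian derivative. In \cite[Theorem 1.1]{P2} she treated arbitrary $\rho$: the scalings decay at least exponentially if $\ell\le2$, and they are bounded away from zero if $\ell\ge3$. The range $2<\ell<3$ was left open there. These results give neither the true rate of decay nor the size of the lower bound.

Our first theorem covers all $\ell>2$ with a single constant.

\begin{theorem}\label{A}
There is an absolute constant $C$ such that, for every $f\in\LL$ with critical exponent $\ell>2$ and for $n$ large,
\[
\frac1{C(\ell-2)}\le\log\frac1{\tau_n}\le\frac C{\ell-2}\,\log\Big(2+\frac1{\ell-2}\Big).
\]
\end{theorem}

For $\ell\ge3$ both sides have order $1/\ell$. As $\ell\downarrow2$, neither side can be improved. This follows from our second theorem, which gives asymptotic formulas below, at, and just above the threshold.

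\begin{theorem}\label{B}
Let $f\in\LL$ have critical exponent $\ell$.
\begin{enumerate}
\item Let $1<\ell<2$. Put $P_0=P_1=1$ and
$P_{n+1}=\frac{1-\ell^{-a_{n+1}}}{\ell-1}P_n+\ell^{-a_n}P_{n-1}$.
Then $P_n$ grows exponentially, and there is $C_f>0$ such that
\[
\log(1/\tau_n)\sim C_f\,(1-\ell^{-a_{n+1}})\,P_n .
\]
\item Let $\ell=2$. Then
\[
\log(1/\tau_n)\sim\theta_n\sum_{k=1}^n\min\{a_k\log2,\ \log k\}.
\]
If $\rho$ has bounded type, then $\tau_n\,2^{\theta_n(a_1+\dots+a_n)}$ is bounded away from $0$ and $\infty$.
\item Let $\ell=2+\eps$ with $0<\eps\le\eps_0$. Put $W_0=0$ and
\[
W_{n+1}=\big(1-\eps(1-\omega_n)\big)W_n+\min\{a_{n+1}\log2,\ \log(1/\eps)\}.
\]
Then, for $n$ large,
\[
\left|\frac{\log(1/\tau_n)}{\theta_nW_n}-1\right|\le C\,\frac{\log\log(1/\eps)}{\log(1/\eps)}.
\]
Here $\eps_0>0$ and $C$ are absolute constants.
\end{enumerate}
\end{theorem}

For the golden mean, for example, $\tau_n\asymp2^{-2n/3}$ at $\ell=2$, and $\tau_n=4^{-(1+o(1))/(\ell-2)}$ for $n$ large as $\ell\downarrow2$. Optimizing over $\rho$ gives the best constants in the exponents.

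\begin{corollary}\label{C}
\begin{enumerate}
\item If $\ell=2$, then
\[
\liminf_{n\to\infty}\frac{\log(1/\tau_n)}n\ge\frac{\log2}2,\qquad
\limsup_{n\to\infty}\frac{\log(1/\tau_n)}{n\log n}\le2,
\]
and each bound is attained for some $\rho$. For Lebesgue almost every $\rho$, one has $\log(1/\tau_n)\sim\theta_n\,n\log\log n$.
\item As $\ell\downarrow2$, uniformly in $f$ and $\rho$,
\[
(\ell-2)^{\frac{2+o(1)}{\ell-2}}\le\liminf_{n\to\infty}\tau_n\le\limsup_{n\to\infty}\tau_n\le2^{-\frac{3/2+o(1)}{\ell-2}}.
\]
For almost every $\rho$, the first and last inequalities are equalities.
\end{enumerate}
\end{corollary}

Several ingredients come from earlier work. Veerman and Tangerman \cite{VT} related the scalings to derivatives at the critical value by the chain rule, assuming that the scalings tend to zero. The linear recursion for $P_n$ appears, for bounded type, in \cite{GSTV,GJSTV}. Martens and Palmisano \cite{MP} obtained precise asymptotics for Fibonacci combinatorics and $1<\ell<2$. Part 1 of Theorem \ref{B} gives the leading term for every $\rho$. The transport of ratios in Lemma \ref{entry} is adapted from \cite{GJSTV}. In the Fibonacci case, part 2 parallels the rate $2^{-n/3}$ of Lyubich and Milnor \cite{LM} for unimodal maps. Bounds uniform in the exponent were obtained for other classes of Fibonacci maps in \cite{BKNS,LS}, and the use of derivatives at the critical value in Subsection \ref{far} is inspired by \cite{BKNS}. Unequal exponents at the two ends of $U$, studied in \cite{PT,T}, are not considered here.

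The main new tool is the product formula of Lemma \ref{identity}, which holds for arbitrarily long parabolic passages. When the geometry is nearly degenerate, it shows that $a$ consecutive closest returns multiply a certain derivative by about $\min\{\ell^a,\log(1/\tau_n)\}$. This saturation is the source of the minima in Theorem \ref{B}.

\section{Technical Tools}
As in \cite{P2}, a $C^2$ change of coordinates near $c_\pm$ allows us to assume that
\[
f(c_\pm\pm y)=\ul1\pm y^\ell\qquad\text{for small }y\ge0.
\]
This changes $t_n$ by $O_f(x_{n-2})$, which affects none of the statements. We write $g[s,s']=(g(s')-g(s))/(s'-s)$ for divided differences.

\subsection{Continued Fractions and Partitions}
The sets $\ul i$, $i\in\mathbb Z$, are ordered on the circle like the points $i\rho$. We call \emph{side $n$} the side of $U$ which contains $\ul{q_n}$. Let $d_n<r_n$ be the distances from $U$ to the two endpoints of $\ul{-q_n}$, and put
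\[
y_n=\operatorname{dist}(\ul{q_n-q_{n-1}},U),\qquad \alpha_n=d_n/r_n .
\]
When $n$ is fixed we write $a=a_{n+1}$ and $z_i=\operatorname{dist}(\ul{iq_n},U)$. For $0\le i\le a$, let $w_i<w_i'$ be the distances from $U$ to the endpoints of $\ul{-q_{n+1}+iq_n}$. All these objects lie on side $n$, and
\begin{equation}\label{order}
0=z_0<w_0<w_0'<z_1<w_1<\dots<z_a<w_a<w_a'<z_{a+1}<y_n\le x_{n-2}.
\end{equation}
Here $z_1=x_n$, $(w_0,w_0')=(d_{n+1},r_{n+1})$ and $(w_a,w'_a)=(d_{n-1},r_{n-1})$.

The dynamical partition $\mathscr P_n$ consists of the intervals $\ul{-i}$, $0\le i<q_n+q_{n+1}$, and the gaps between them. We use the following result, which holds for every irrational $\rho$.

\begin{fact}[{\cite[pp.~606--607]{GJSTV}, see \cite[Proposition 1]{P2}}]\label{fact}
There is $c_f>0$ such that, for all $n$, each preimage of $U$ in $\mathscr P_n$ is at least $c_f$ times as long as each adjacent gap.
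\end{fact}

In particular $y_n/x_n\ge r_{n-1}/d_{n-1}\ge1+c_f$. Moreover, every gap of $\mathscr P_n$ is subdivided in $\mathscr P_{n+1}$ or in $\mathscr P_{n+2}$, and each resulting gap is adjacent to a new preimage. Hence the total length $G_n$ of the gaps of $\mathscr P_n$ decays exponentially.

Let $J_n\ni\ul1$ be the open interval between $\ul{-q_n+1}$ and $\ul{-q_{n-1}+1}$. Among the points $-k\rho$ with $0\le k<q_n+q_{n-1}$, the neighbors of $0$ are $-q_n\rho$ and $-q_{n-1}\rho$. So $J_n$ meets no $\ul{-k}$ with $0\le k\le q_n+q_{n-1}-2$. It follows that $f^{q_n-1}$ is a diffeomorphism on $\ul{-q_n+1}\cup J_n$, and that the intervals $f^j(J_n)$, $0\le j<q_n$, avoid $\ul{-k}$ for $0\le k<q_{n-1}$.

In the rotation coordinate these intervals have length less than $2\|q_{n-1}\rho\|$, and their left endpoints are at least $\|q_{n-1}\rho\|$ apart. So they cover no point more than twice, and
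\begin{equation}\label{sum}
y_n\le\sum_{j=0}^{q_n-1}|f^j(J_n)|\le2G_{n-3}.
\end{equation}

We write this branch of $f^{q_n-1}$ in coordinates. In the domain we use the signed distance from $\ul1$, and in the range the signed distance from the endpoint of $U$ on side $n$. Both are oriented towards side $n$. The result is an increasing function $F_n$ on $[-r_n^\ell,d_{n-1}^\ell]$, with
\[
F_n(-r_n^\ell)=-|U|,\quad F_n(-d_n^\ell)=0,\quad F_n(0)=x_n,\quad F_n(d_{n-1}^\ell)=y_n .
\]
On side $n$, the map $f^{q_n}$ acts by $y\mapsto F_n(y^\ell)$ and the map $f^{q_{n-1}}$ by $y\mapsto F_{n-1}(-y^\ell)$. Thus $y\mapsto F_n(y^\ell)$ sends $z_i,w_i,w_i'$ to $z_{i+1},w_{i+1},w'_{i+1}$, and
\begin{equation}\label{values}
F_{n-1}(-z_a^\ell)=x_{n+1},\qquad F_{n-1}(-z_{a-1}^\ell)=y_{n+1}.
\end{equation}
Finally we put
\[
D_n=F_n'(0),\qquad Q_n=D_nx_{n-1}.
\]

\subsection{Distortion Techniques}
We need a one-sided form of the Koebe principle for $C^2$ maps, in the spirit of \cite{SV}.

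\begin{proposition}\label{koebe}
For $n$ large there is a non-atomic measure $\mu_n$ on $[-d_n^\ell,d_{n-1}^\ell)$, whose total mass $\delta_n$ decays exponentially, such that for $s<s'$ in this interval
\begin{align}
F_n'(s')\,(s'+r_n^\ell)^2&\le e^{\mu_n[s,s']}F_n'(s)\,(s+r_n^\ell)^2,\label{KA}\\
\frac{F_n'(s)}{(y_n-F_n(s))^2}&\le e^{\mu_n[s,s']}\frac{F_n'(s')}{(y_n-F_n(s'))^2}.\label{KB}
\end{align}
In particular $F_n$ is almost concave:
\begin{equation}\label{KC}
F_n'(s')\le e^{\mu_n[s,s']}F_n'(s).
\end{equation}
\end{proposition}

\begin{proof}
For an increasing map $g$ put
\[
H_g(x,z)=\operatorname{sign}(z-x)\left(\frac{g''(x)}{g'(x)}-\frac2{z-x}+\frac{2g'(x)}{g(z)-g(x)}\right).
\]
Then $H_{g_1\circ g_2}(x,z)=H_{g_1}(g_2x,g_2z)\,g_2'(x)+H_{g_2}(x,z)$. For a $C^2$ diffeomorphism of compact intervals, $H_g$ is bounded.

If the Schwarzian derivative satisfies $Sg\le0$, then $H_g\ge0$. Indeed, $w(x)=|g(z)-g(x)|/\sqrt{g'(x)}$ solves $w''=-\frac12(Sg)w$ for $x\ne z$. So $w$ is convex on each side of $z$ and vanishes at $z$. This gives $(x-z)w'(x)/w(x)\ge1$, which is the inequality $H_g(x,z)\ge0$.

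On the arc complementary to $U$, choose an increasing function $g$, smooth in the interior, such that $\log g'$ is concave and $g'$ is proportional to $\operatorname{dist}(\cdot,U)^{\ell-1}$ near each end. Then $Sg\le0$, $g'$ is bounded, and $f\circ g^{-1}$ is a $C^2$ diffeomorphism of compact intervals. Hence $H_f\ge-C_f$ on this arc. By the composition rule, $H_{f^k}(x,z)\ge-C_f\sum_{j<k}(f^j)'(x)$ on every diffeomorphic branch. By continuity, $z$ may be an endpoint of the branch.

Let $E(s)$ be this error term for the branch $F_n$. Taking for $z$ the two endpoints of its domain, we obtain
\[
-\frac{2F_n'(s)}{y_n-F_n(s)}-E(s)\le\frac{F_n''(s)}{F_n'(s)}\le-\frac2{s+r_n^\ell}+\frac{2F_n'(s)}{F_n(s)+|U|}+E(s).
\]
Let $\mu_n$ have density $E+2F_n'/|U|$. Integration gives \eqref{KA} and \eqref{KB}, and \eqref{sum} bounds the total mass.
\end{proof}

From now on $n$ is so large that $e^{\delta_k}\le2$ at all levels $k$ under consideration.

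\section{Proof of Theorems \ref{A} and \ref{B}}
In Subsections \ref{tech}--\ref{rec}, constants may depend on $\ell$, but they are uniform for $\ell\in[2,3]$.

\subsection{Some Technical Lemmas}\label{tech}

\begin{lemma}\label{space}
For $0<z\le d_n$,
\begin{equation}\label{sp1}
\frac{y_n-x_n}{x_n-F_n(-z^\ell)}\le4\big((r_n/z)^\ell-1\big).
\end{equation}
In particular,
\begin{equation}\label{sp2}
\alpha_n^\ell\le4x_n/y_n\le4\alpha_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $R=r_n^\ell$. By \eqref{KA}, $F_n'(s)$ is at most $2D_nR^2/(s+R)^2$ for $s\ge0$, and at least $\frac12D_nR^2/(s+R)^2$ for $-d_n^\ell\le s\le0$. Integrating,
\[
y_n-x_n\le2D_nR,\qquad x_n-F_n(-z^\ell)\ge\tfrac12D_nRz^\ell/(R-z^\ell).
\]
This proves \eqref{sp1}. For \eqref{sp2}, take $z=d_n$ and use \eqref{order}.
\end{proof}

For $0\le\alpha<1$ let $\gamma(\alpha)=\ell(1-\alpha)/(1-\alpha^\ell)$. Since $1/\gamma(\alpha)$ is the mean of $y^{\ell-1}$ over $[\alpha,1]$, we have
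\begin{equation}\label{gamma}
\max\{1,\ell(1-\alpha)\}\le\gamma(\alpha)\le\min\{\ell,\alpha^{1-\ell}\},\qquad \log\gamma(e^{-s})\ge c\min\{s,1\},
\end{equation}
with $c>0$. Put $\gamma_i=\gamma(z_{i-1}/z_i)$ and $\Gamma_n=\gamma_1\cdots\gamma_a$. Note that $\gamma_1=\ell$.

\begin{lemma}\label{identity}
We have
\[
Q_{n+1}=Q_n\,\Gamma_n\,\frac{y_{n+1}-x_{n+1}}{x_{n-1}}\,\Theta_n\Theta_n',
\]
where
\[
\Theta_n=\prod_{i=1}^{a-1}\frac{F_n'(z_i^\ell)}{F_n[z_{i-1}^\ell,z_i^\ell]},\qquad
\Theta_n'=\frac{F_{n-1}'(-z_a^\ell)}{F_{n-1}[-z_a^\ell,-z_{a-1}^\ell]}.
\]
\end{lemma}

\begin{proof}
The chain rule for $f^{q_{n+1}-1}=f^{q_{n-1}}\circ(f^{q_n})^{a-1}\circ f^{q_n-1}$ gives
\[
D_{n+1}=D_n\cdot\prod_{i=1}^{a-1}\ell z_i^{\ell-1}F_n'(z_i^\ell)\cdot\ell z_a^{\ell-1}F_{n-1}'(-z_a^\ell).
\]
Substitute $\ell z_i^{\ell-1}=\gamma_i(z_i^\ell-z_{i-1}^\ell)/(z_i-z_{i-1})$. For $i<a$ we have $z_i^\ell-z_{i-1}^\ell=(z_{i+1}-z_i)/F_n[z_{i-1}^\ell,z_i^\ell]$. For $i=a$, by \eqref{values}, this difference equals $(y_{n+1}-x_{n+1})/F_{n-1}[-z_a^\ell,-z_{a-1}^\ell]$. The factors $z_{i+1}-z_i$ telescope, leaving $z_1-z_0=x_n$ in the denominator.
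\end{proof}

The next lemma shows that, for $\ell$ below or close to $2$, every map reaches a nearly degenerate state.

\begin{lemma}\label{entry}
If $\ell\le2$, then $\alpha_n\to0$. For every $\bar\alpha>0$ there is $\bar\eps>0$, independent of $f$, such that $\liminf\alpha_n<\bar\alpha$ whenever $2<\ell\le2+\bar\eps$.
\end{lemma}

\begin{proof}
Put $\beta_n=\alpha_n^{-\ell}-1$ and $\Phi_n=\log\beta_n+\log\beta_{n-1}-t_n$. With $p(y)=y^\ell$, let
\[
E_i=\frac{p(w_i')-p(w_i)}{p(w_i)-p(z_i)},\qquad\kappa_i=\frac{p[z_i,w_i]}{p[w_i,w_i']},\qquad\text{so that}\quad\frac{w_i'-w_i}{w_i-z_i}=\kappa_iE_i .
\]
By \eqref{KC}, $\kappa_{i+1}E_{i+1}\le\exp(\mu_n[p(z_i),p(w_i')])\,E_i$ for $0\le i<a$. The intervals in the exponents are disjoint. Also $E_0=\beta_{n+1}$, while \eqref{KC} for $F_{n-1}$ and \eqref{values} give
\[
E_a=\frac{\beta_{n-1}}{1-(z_a/d_{n-1})^\ell}\ge e^{-\delta_{n-1}}\frac{\beta_{n-1}}{\tau_{n+1}}.
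\]
Multiplying these inequalities yields
\begin{equation}\label{Phi}
\Phi_{n+1}-\Phi_n\ge t_n+\sum_{i=1}^a\log\kappa_i-\delta_n-\delta_{n-1}.
\end{equation}

By Jensen's inequality and the concavity of the logarithm, $p[z,w]\ge\ell(zw)^{(\ell-1)/2}$. Also $p[w,w']=\ell(w')^{\ell-1}/\gamma(w/w')$. Put $s_i=\log(w_i'/z_i)$. By \eqref{gamma}, there is $c\in(0,1)$ such that
\begin{align*}
\log\kappa_i&\ge-(\ell-1)s_i+\tfrac{\ell-1}2\log(w_i/z_i)+\log\gamma(w_i/w_i')\\
&\ge-(\ell-1)s_i+c\min\{s_i,1\}.
\end{align*}
By \eqref{order}, $\sum_is_i\le\log(y_n/x_n)\le t_n$.

Suppose that, for $n$ large,
\begin{equation}\label{small}
(\ell-2)\max\{1,\log(y_n/x_n)\}\le c/2 .
\end{equation}
Then $s_i+\log\kappa_i\ge\frac c2\min\{s_i,1\}$. Since $\min\{\cdot,1\}$ is subadditive, \eqref{Phi} gives
\[
\Phi_{n+1}-\Phi_n\ge\tfrac c2\min\{t_n,1\}-\delta_n-\delta_{n-1}.
\]
We have $\sum t_n=\infty$, because $x_n\to0$, and $\sum\delta_n<\infty$. So $\Phi_n\to\infty$. Hence $\min\{\alpha_n,\alpha_{n-1}\}\to0$, and $\alpha_n\to0$ by \eqref{sp2}.

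For $\ell\le2$, condition \eqref{small} is automatic. If $2<\ell\le3$ and $\liminf\alpha_n\ge\bar\alpha$, then \eqref{sp2} gives $y_n/x_n\le5\bar\alpha^{-3}$ for $n$ large. So \eqref{small} holds when $\ell-2$ is small in terms of $\bar\alpha$, and we get a contradiction.
\end{proof}

\subsection{The Central Part of the Proof}
Near $U$ on side $n$, the map $f^{q_n}$ is close to $y\mapsto x_n+D_ny^\ell$. The natural unit of length for this map is $\sigma_n=D_n^{-1/(\ell-1)}$. Put
\[
Y_n=\log\frac{x_{n-1}}{\sigma_n},\quad u_n=\log\frac{x_n}{\sigma_n},\quad\nu_n=\log\frac{z_a}{\sigma_n},\quad g_n=\log\Gamma_n,\quad b_n=\ell^{1-a_{n+1}}.
\]
Then $u_n\le\nu_n$, $g_n\ge\log\ell$, and
\begin{equation}\label{tY}
t_n=(Y_n-u_n)+(Y_{n-1}-u_{n-1}).
\end{equation}
Let $\eta_n=\alpha_{n-2}+\alpha_{n-1}+\alpha_n+\delta_{n-1}+\delta_n$. We call $n$ \emph{good} if $\eta_n\le\eta_*$, where $\eta_*>0$ is a sufficiently small constant.

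\begin{proposition}\label{step}
If $n$ is good, then:
\begin{enumerate}
\item[(a)] $(\ell-1)\nu_n\ge\log(1/\alpha_{n-1})-C$, and $u_n,u_{n-1}\ge-C$;
\item[(b)] $Y_n=\nu_n+(1-\frac1\ell)u_{n-1}+O(\eta_n)$;
\item[(c)] $(\ell-1)(Y_{n+1}-Y_n)=g_n+(2-\ell)(Y_n-u_n)+O(\eta_n)$;
\item[(d)] $t_{n+1}\ge(1-\frac1\ell)Y_n-C$, and $\alpha_{n+1}^\ell\le C\tau_{n+1}$;
\item[(e)] $u_n=b_n\nu_n+O(1)$;
\item[(f)] $g_n=\big(1+O(1/\log\nu_n)\big)\min\{a\log\ell,\log\nu_n\}$. If $\ell^a\le\sqrt{\nu_n}$, then moreover $g_n=a\log\ell+O(e^{-(\ell-1)\sqrt{\nu_n}})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\eta=\eta_n$ and $\zeta_i=z_i/\sigma_n$.

\emph{$1^{st}$ step: the branches are almost affine.} By \eqref{KC}, $\log F_n'$ is a non-increasing function plus a function of total variation at most $\delta_n$. By \eqref{KB}, its total variation on the interval where $0\le F_n\le z_a$ is therefore at most
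\[
2\log\frac{y_n}{y_n-z_a}+3\delta_n=O(\eta),
\]
because $z_a/y_n\le\alpha_{n-1}$. In the same way, $\log F_{n-1}'$ has variation $O(\eta)$ on $[-d_{n-1}^\ell,0]$. Consequently $\Theta_n$ and $\Theta_n'$ equal $e^{O(\eta)}$, and
\begin{gather}
x_k=D_kd_k^\ell\,e^{O(\eta)}\quad(k=n-1,n),\label{aff1}\\
\zeta_{i+1}=\zeta_1+e^{O(\eta)}\zeta_i^\ell\quad(1\le i<a).\label{aff2}
\end{gather}
By \eqref{values}, $x_{n+1}/x_{n-1}=(1-(z_a/d_{n-1})^\ell)\,e^{O(\eta)}$. Since $x_{n+1}/x_{n-1}\le\alpha_n$, we get $z_a=d_{n-1}e^{O(\eta)}$.

If $a\ge2$, then \eqref{KC} gives
\[
\Big(\frac{z_{a-1}}{z_a}\Big)^\ell\le2\,\frac{z_a-x_n}{z_{a+1}-x_n}\le2\,\frac{z_a}{z_{a+1}}\le2\alpha_{n-1}.
\]
If $a=1$, then $z_{a-1}=0$. In both cases \eqref{values} shows that $y_{n+1}=x_{n-1}e^{O(\eta)}$. Lemma \ref{identity} now reads
\begin{equation}\label{Q}
Q_{n+1}=Q_n\Gamma_ne^{O(\eta)}.
\end{equation}

\emph{$2^{nd}$ step: (a)--(d).} By \eqref{KC}, $z_{a+1}-x_n\le2D_nz_a^\ell$. Hence
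\[
e^{(\ell-1)\nu_n}=D_nz_a^{\ell-1}\ge\tfrac12(\alpha_{n-1}^{-1}-1).
\]
Also by \eqref{KC}, $\zeta_{i+1}\le\zeta_1+2\zeta_i^\ell$. If $2(2\zeta_1)^\ell\le\zeta_1$, induction would give $\zeta_a\le2\zeta_1<1$, whereas $\zeta_a=e^{\nu_n}$ is large. So $u_n\ge-C$. This argument uses only that $\alpha_{n-1}$ and $\delta_n$ are small, so it also applies at level $n-1$. This proves (a).

By \eqref{aff1}, $\log(x_k/d_k)=(1-\frac1\ell)u_k+O(\eta)$ for $k=n-1,n$. Since $Y_n-\nu_n=\log(x_{n-1}/z_a)$, we obtain (b). Statement (c) follows from \eqref{Q} and the identities
\[
(\ell-1)Y_n=\log Q_n+(\ell-2)\log x_{n-1},\qquad Y_n-u_n=\log(x_{n-1}/x_n).
\]
By (a) and (b), $u_n\le\nu_n\le Y_n+C$. Therefore
\[
t_{n+1}\ge\log(x_{n-1}/d_n)=Y_n-u_n/\ell+O(\eta)\ge(1-\tfrac1\ell)Y_n-C.
\]
The second part of (d) follows from \eqref{sp2} and $y_{n+1}=x_{n-1}e^{O(\eta)}$.

\emph{$3^{rd}$ step: (e) and (f).} Fix $B$ with $B^{\ell-1}=9$. For $\eta_*$ small, (a) gives $\zeta_a\ge B$. Let $j\ge1$ be the first index with $\zeta_j\ge B$. For $j\le i<a$, \eqref{aff2} gives $\frac12\zeta_i^\ell\le\zeta_{i+1}\le3\zeta_i^\ell$. Hence
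\begin{equation}\label{green}
|\ell^{j-a}\nu_n-\log\zeta_j|\le\frac{\log3}{\ell-1}=\frac12\log B .
\end{equation}
If $j=1$, this is (e), and it also gives $a\log\ell\le\log\nu_n+O(1)$. If $j>1$, then $u_n=O(1)$ and $B\le\zeta_j\le B+2B^\ell$. So $\ell^{a-j}\asymp\nu_n$ and $b_n\nu_n=O(1)$, and (e) holds again. In both cases
\[
(a-j+1)\log\ell=\min\{a\log\ell,\log\nu_n\}+O(1).
\]

We estimate the factors of $\Gamma_n$ by \eqref{gamma}. For $i>j$ we have $\zeta_{i-1}/\zeta_i\le2\zeta_{i-1}^{1-\ell}\le\frac29$. So the $\zeta_i$ grow at least geometrically, and
\[
\sum_{i>j}\log\gamma_i=(a-j)\log\ell+O(\zeta_j^{1-\ell}).
\]
The factors with $2\le i\le j$ include the parabolic passage, and there may be arbitrarily many of them. They occur only if $j>1$, and then
\[
0\le\sum_{i=2}^j\log\gamma_i\le(\ell-1)\log(\zeta_j/\zeta_1)=O(1).
\]
Since $\gamma_1=\ell$, we conclude that $g_n=\min\{a\log\ell,\log\nu_n\}+O(1)$. This gives (f) when $\ell^a>\sqrt{\nu_n}$. Otherwise $u_n\ge\sqrt{\nu_n}-C$ by (e). Then $j=1$ and $g_n=a\log\ell+O(\zeta_1^{1-\ell})$, which completes the proof.
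\end{proof}

If $n-1$ and $n$ are both good, then (b) at level $n$ and (c) at level $n-1$ give
\begin{equation}\label{nu}
(\ell-1)\nu_n=Y_{n-1}-u_{n-1}/\ell+g_{n-1}+O(1).
\end{equation}
Since $u_{n-1}\le Y_{n-1}+C$, it follows that $\nu_n\ge Y_{n-1}/\ell-C$. With (a) and (b), this gives
\begin{equation}\label{comp}
Y_n\asymp\nu_n,\qquad Y_{n-1}\le C\nu_n .
\end{equation}

\begin{proposition}\label{trap}
There is an absolute constant $\eps_0>0$ such that, if $1<\ell\le2+\eps_0$, all large $n$ are good. If moreover $\ell=2+\eps\ge2$, then for $n$ large
\begin{equation}\label{drift}
(1+\eps)Y_{n+1}\ge Y_n+\tfrac14 .
\end{equation}
\end{proposition}

\begin{proof}
For $\ell\le2$ the first claim follows from Lemma \ref{entry}. Let $\ell=2+\eps\ge2$. If $\eta_*$ and $\eps_0$ are small, then (a), (c) and $g_n\ge\log2$ give \eqref{drift} for every good $n$.

By (d), there is an absolute constant $Y_*$ such that $\alpha_{n+1}\le\eta_*/4$ whenever $n$ is good and $Y_n\ge Y_*$. Take $\eps_0\le1/(4Y_*)$. Then \eqref{drift} shows that $Y_n\ge Y_*$ implies $Y_{n+1}\ge Y_*$. So, once $\delta_{k-1}+\delta_k\le\eta_*/4$ for all $k\ge n$, the property
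\[
\alpha_{n-2},\alpha_{n-1},\alpha_n\le\eta_*/4\quad\text{and}\quad Y_n\ge Y_*
\]
passes from $n$ to $n+1$. By \eqref{sp2}, (a) and (b), this property holds as soon as $\alpha_{n-2}$ is smaller than some absolute constant. If $\eps_0$ is small, Lemma \ref{entry} provides arbitrarily large $n$ of this kind.
\end{proof}

\subsection{Analysis of the Recurrence}\label{rec}
We now prove Theorem \ref{B}, and Theorem \ref{A} for $\ell\le2+\eps_0$. Throughout, $n$ is large, hence good. Adding (c) at levels $n$ and $n+1$ gives
\begin{equation}\label{two}
(\ell-1)(Y_{n+2}-Y_n)=g_n+g_{n+1}+(2-\ell)t_{n+1}+O(\eta_n+\eta_{n+1}).
\end{equation}

\paragraph{The case $1<\ell<2$.} By Lemma \ref{entry}, (a) and \eqref{comp}, we have $\eta_n\to0$ and $Y_n\to\infty$. By \eqref{two} and (d), $Y_{n+2}\ge(1+c)Y_n$ for $n$ large. So $\nu_n$ grows at least exponentially. Inserting (b), (e) and (f) in \eqref{nu}, we get
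\[
\nu_{n+1}=A_n\nu_n+\ell^{-a_n}\nu_{n-1}+O(\log\nu_n),\qquad A_n=\frac{1-\ell^{-a_{n+1}}}{\ell-1}\ge\frac1\ell .
\]
Hence $\varrho_n=\nu_n/P_n$ satisfies
\[
\varrho_{n+1}=\big(\lambda_n\varrho_n+(1-\lambda_n)\varrho_{n-1}\big)(1+\xi_n),\qquad\lambda_n=A_nP_n/P_{n+1},
\]
with $\sum|\xi_n|<\infty$. Since $P_{n-1}\le\ell P_n$, we have $1/(1+\ell)\le\lambda_n\le1$. It follows that $\varrho_n$ is bounded away from $0$ and $\infty$, and that
\[
|\varrho_{n+1}-\varrho_n|\le\frac\ell{1+\ell}|\varrho_n-\varrho_{n-1}|+O_f(|\xi_n|).
\]
So $\varrho_n$ has a positive limit. Finally, \eqref{tY}, (b), \eqref{nu} and (e) give
\[
t_n=\ell\nu_n-u_n-g_{n-1}+O(1)=\ell(1-\ell^{-a_{n+1}})\nu_n+O(\log\nu_n).
\]
This proves part 1 of Theorem \ref{B}.

\paragraph{The case $\ell=2+\eps$, $0\le\eps\le\eps_0$.} We decrease $\eps_0$ when necessary. Put $N=n$ if $\eps=0$, and $N=1/\eps$ if $\eps>0$. We first claim that, for $n$ large,
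\begin{equation}\label{size}
N/5\le Y_n\le CN\log N .
\end{equation}
The lower bound follows from \eqref{drift}. By (c) and (f), $Y_{n+1}\le CY_n$. Thus \eqref{two}, (d) and (f) give
\[
Y_{n+2}\le(1-\eps/4)Y_n+C\log Y_n .
\]
For $\eps=0$ this yields first $Y_n=O_f(n^2)$, and then the upper bound in \eqref{size}. For $\eps>0$ the upper bound follows on using $\log Y\le\log(8C/\eps)+\eps Y/(8C)$. This proves the claim.

By \eqref{size}, \eqref{comp}, (c), (d) and (f), we have for $n$ large
\[
\eta_n\le1/N,\qquad\log\nu_n=\log N+O(\log\log N),\qquad|Y_n-Y_{n-1}|+\eps Y_n=O(\log N).
\]
Now $b_n=2^{1-a_{n+1}}+O(\eps)$ uniformly in $a_{n+1}$. So (b) and (e) give
\[
u_n=2^{1-a_{n+1}}\big(Y_n-\tfrac12u_{n-1}\big)+O(1+\eps Y_n).
\]
Comparing with \eqref{omega}, we see that $e_n=u_n-\omega_nY_n$ satisfies
\begin{equation}\label{en}
|e_n|\le\tfrac12|e_{n-1}|+O\big(1+\eps Y_n+|Y_n-Y_{n-1}|\big).
\end{equation}
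Thus $e_n=O(\log N)$ for $n$ large, and by \eqref{tY},
\begin{equation}\label{ttheta}
t_n=\theta_nY_n+O(\log N).
\end{equation}
Together with \eqref{size}, this proves Theorem \ref{A} for $2<\ell\le2+\eps_0$.

Put $k_n=1-\omega_n$, $h_n=\min\{a_{n+1}\log2,\log N\}$ and $\chi=\log\log N/\log N$. Since $h_n\ge\log2$, the estimates above turn (c) and (f) into
\begin{equation}\label{final}
Y_{n+1}=(1-\eps k_n)Y_n+(1+O(\chi))\,h_n .
\end{equation}

For $\eps=0$, we sum \eqref{final} and use \eqref{ttheta} to obtain the asymptotic formula in part 2. If $\rho$ has bounded type, then (d) and the second part of (f) show that $Y_{n+1}-Y_n-a_{n+1}\log2$ is summable. So $Y_n=(a_1+\dots+a_n)\log2+O_f(1)$. By \eqref{en}, $e_n=O_f(1)$, and therefore $t_n=\theta_nY_n+O_f(1)$. This completes part 2.

For $\eps>0$, the inequality $k_n+k_{n-1}=\theta_n\ge\frac12$ gives
\begin{equation}\label{contr}
(1-\eps k_n)(1-\eps k_{n-1})\le e^{-\eps/2}.
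\end{equation}
So the influence of the initial condition in \eqref{final} tends to zero. All coefficients and forcing terms are positive, and hence $Y_n=(1+O(\chi))W_n$ for $n$ large. With \eqref{ttheta} this proves part 3. \qed

\subsection{Exponents Away from the Threshold}\label{far}
It remains to prove Theorem \ref{A} for $\ell\ge2+\eps_0$. In this subsection all constants are absolute. Put
\[
T_n=\ell t_n,\qquad\Lambda_n=\ell\log(y_n/x_n)\le T_n,\qquad K_n=\ell D_nx_n^{\ell-1}.
\]
We have to show that $c\le T_n\le C$ for $n$ large.

\begin{lemma}\label{K}
We have $K_n\ge\min\{1,\Lambda_n\}/(2e)$ and $\ell D_n\le2T_{n+2}\,x_n/x_{n+1}^\ell$.
\end{lemma}

\begin{proof}
Put $k=2K_n$ and suppose that $ek\le1$. By \eqref{KC}, $F_n(y^\ell)/x_n\le1+\frac k\ell(y/x_n)^\ell$ for $0\le y\le d_{n-1}$. Since $(1+ek/\ell)^\ell\le e$, the bound $y/x_n\le1+ek/\ell$ is preserved by $y\mapsto F_n(y^\ell)$. It therefore holds for $z_1,\dots,z_{a+1}$, hence for $d_{n-1}<z_{a+1}$, hence for $y_n=F_n(d_{n-1}^\ell)$. Thus $\Lambda_n\le ek$, which proves the first inequality.

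For the second, $F_n(-x_{n+1}^\ell)\ge x_{n+2}$ by \eqref{values}. So \eqref{KC} gives $D_nx_{n+1}^\ell\le2(x_n-x_{n+2})\le2x_nt_{n+2}$.
\end{proof}

\begin{lemma}\label{growth}
Let $M\ge2$ be an upper bound for $T_n$, $T_{n+1}$, $1/\Lambda_n$ and $1/\Lambda_{n-1}$. Then $Q_{n+1}\le Q_n\exp(C\log^2M)$.
\end{lemma}

\begin{proof}
We bound the factors in Lemma \ref{identity}. We shall use that $(1-e^{-s'})/(1-e^{-s})\le s'/s$ for $0<s\le s'$. First,
\[
\frac{y_{n+1}-x_{n+1}}{x_{n-1}}\le t_{n+1}\le\frac M\ell,
\]
and $\Theta_n\le2$ by \eqref{KC}. By \eqref{KB},
\[
\Theta_n'\le2\Big(\frac{y_{n-1}-x_{n+1}}{y_{n-1}-x_{n-1}}\Big)^2\le2\Big(1+\frac{T_{n+1}}{\Lambda_{n-1}}\Big)^2\le2(1+M^2)^2 .
\]
It remains to show that $\log(\Gamma_n/\ell)=\sum_{i=2}^a\log\gamma_i\le C\log^2M$.

Put $S_i=\ell\log(z_i/x_n)\in[0,\Lambda_n]$ for $1\le i\le a$. Since $\gamma(e^{-s/\ell})\le s/(1-e^{-s})\le1+s$, we have
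\begin{equation}\label{gS}
\log\gamma_i\le\log(1+S_i-S_{i-1})\qquad(2\le i\le a).
\end{equation}
Integrating \eqref{KB} over $[0,z_i^\ell]$ gives
\[
(z_{i+1}-x_n)\,\frac{y_n-x_n}{y_n-z_{i+1}}\ge\tfrac12D_nz_i^\ell .
\]
If $S_{i+1}\le\Lambda_n-1$, the fraction is at most $\Lambda_n/(\Lambda_n-S_{i+1})\le M$. Also
\[
\ell(z_{i+1}/x_n-1)\le S_{i+1}e^{S_{i+1}/\ell}\le Me^{S_{i+1}/2}.
\]
By Lemma \ref{K} we then obtain $M^2e^{S_{i+1}/2}\ge\frac12K_ne^{S_i}\ge e^{S_i}/(4eM)$.

Set $B=4\log(4eM^3)$. We have shown that $S_{i+1}\ge\frac32S_i$ whenever $B\le S_i$ and $S_{i+1}\le\Lambda_n-1$. Hence at most $C\log M$ indices satisfy $B\le S_i\le\Lambda_n-1$. By \eqref{gS}, each of these, and the first index with $S_i>\Lambda_n-1$, contributes at most $\log(1+M)$ to the sum. The indices with $S_i<B$ contribute at most $B$ in total, and those with $S_{i-1}>\Lambda_n-1$ at most $1$.
\end{proof}

Put $T^*=\limsup T_n$ and $\Lambda_*=\liminf\Lambda_n$. By Fact \ref{fact}, $\Lambda_*>0$.

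\begin{proposition}\label{up}
We have $T^*<\infty$ and $T^*\le C\log^2(3+T^*+1/\Lambda_*)$.
\end{proposition}

\begin{proof}
Choose $j=j(\ell)\ge1$ with $(2/\ell)^j(2j+1)\le\frac12$. Let $m$ be large, and let $M\ge2$ bound $T_k$ and $1/\Lambda_k$ for $m-2j-2\le k\le m$. Write $L_k=-\log x_k$. By Lemma \ref{K}, for the indices used below,
\[
(\ell-1)L_k-L_{k-1}-C\log M\le\log(\ell Q_k),\qquad
\log(\ell Q_k)\le\ell L_{k+1}-L_k-L_{k-1}+C\log M .
\]
For $m-2j-1\le n\le m-3$, use Lemma \ref{growth} to compare $Q_{m-1}$ with $Q_n$, and $Q_m$ with $Q_{n+1}$. Apply the first inequality with $k=m-1,m$ and the second with $k=n,n+1$, and add. Since $t_k=L_k-L_{k-2}$, the result is
\[
t_m+(\ell-2)(t_{n+3}+\dots+t_m)\le2t_{n+2}+t_{n+1}+C(m-n)\log^2M .
\]
In terms of $\Sigma_n=T_{n+1}+\dots+T_m$, this implies
\[
\Sigma_{n+2}\le\tfrac2\ell\,\Sigma_n+C(m-n)\log^2M .
\]
Apply this for $n=m-3,m-5,\dots,m-2j-1$. The series $\sum_i(2i+3)(2/\ell)^i$ is bounded uniformly for $\ell\ge2+\eps_0$. Therefore
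\begin{equation}\label{Tm}
T_m=\Sigma_{m-1}\le\tfrac12\max_{m-2j\le k\le m}T_k+C\log^2M .
\end{equation}
If $(T_k)$ were unbounded, we could take for $T_m$ an arbitrarily large record value and put $M=T_m$, because $1/\Lambda_k$ is bounded. This contradicts \eqref{Tm}. So $T^*<\infty$, and the inequality follows by taking upper limits in \eqref{Tm}.
\end{proof}

\begin{proposition}\label{low}
We have $\Lambda_*\ge c\,(1+T^*)^{-3}$.
\end{proposition}

\begin{proof}
Apply \eqref{sp1} at level $n-1$ with $z=z_a$. Its left side is at least $\Lambda_{n-1}/T_{n+1}$, so
\[
\Lambda_{n-1}\le4T_{n+1}\big((y_n/z_a)^\ell-1\big).
\]
Suppose that $\Lambda_n\le1$. Then $(y_n/z_a)^\ell-1\le e^{\Lambda_n}-1\le2\Lambda_n$. If $a=1$, then $T_{n+1}=\Lambda_{n+1}$. If $a\ge2$, then \eqref{KC} gives
\[
y_n-z_a\le y_n-z_2\le2\big((d_{n-1}/x_n)^\ell-1\big)(z_2-x_n)\le8\Lambda_n^2x_n/\ell ,
\]
whence $(y_n/z_a)^\ell-1\le16\Lambda_n^2$. Thus $\Lambda_n\le1$ implies both
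\[
\Lambda_{n-1}\le8T_{n+1}\Lambda_n\qquad\text{and}\qquad\Lambda_{n-1}\le64\Lambda_n(\Lambda_{n+1}+T_{n+1}\Lambda_n).
\]

Put $T=1+T^*$. We may assume that $\Lambda_*<1/(16T)$. Choose a large $n$ with $\Lambda_n\le2\Lambda_*$. The first inequality gives $\Lambda_{n-1}\le16T\Lambda_*\le1$. The second, at level $n-1$, then gives $\Lambda_*/2\le\Lambda_{n-2}\le CT^3\Lambda_*^2$.
\end{proof}

The two propositions give $T^*\le C\log^2(3+T^*)$. So $T^*\le C$, and then $\liminf T_n\ge\Lambda_*\ge c$. Since $\ell\asymp\ell-2$ for $\ell\ge2+\eps_0$, Theorem \ref{A} is proved. \qed

\section{Proof of Corollary \ref{C}}

\subsection{The Exponent $\ell=2$}
The two inequalities follow from part 2 of Theorem \ref{B} and $\frac12\le\theta_n\le2$. For $a_k=k$, the sum in that theorem is asymptotic to $n\log n$ and $\theta_n\to2$. So the upper bound is attained.

Now let $a_{j^2}=j$ and let all other $a_k$ equal $1$. The sum is then asymptotic to $n\log2$. Along $n=j^2+1$ we have $(\omega_{n-2},\omega_{n-1},\omega_n)\to(0,1,\frac12)$, so $\theta_n\to\frac12$. Hence the lower bound is attained.

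For the Gauss measure, $\Pr(a_k\ge j)=\log_2(1+1/j)$. Therefore $X_k=\min\{a_k\log2,\log k\}$ has mean $\log\log k+O(1)$ and second moment $O(\log k)$. The partial quotients are exponentially mixing \cite{IK}: for some $\lambda<1$ and all $m\ge1$,
\[
\Pr(a_k=i,\ a_{k+m}=j)=(1+O(\lambda^m))\Pr(a_k=i)\Pr(a_{k+m}=j).
\]
So $X_1+\dots+X_n$ has variance $O(n\log n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely this sum equals $n\log\log n+O(n)$ along the squares. By monotonicity it is asymptotic to $n\log\log n$ along all integers. This proves part 1.

\subsection{The Limit $\ell\downarrow2$}
Keep the notation $k_n=1-\omega_n$ and $h_n=\min\{a_{n+1}\log2,L\}$, where $L=\log(1/\eps)\ge3\log2$.

Since $\omega_nh_n\le a_{n+1}2^{1-a_{n+1}}\log2\le\log2$, we have $h_n\le k_nL+\log2$. Thus
\[
W_{n+1}-L/\eps\le(1-\eps k_n)(W_n-L/\eps)+\log2,
\]
and \eqref{contr} gives $W_n\le(L+O(1))/\eps$.

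In the other direction, \eqref{omega} gives $2^{1-a_{n+1}}\le\omega_n+\omega_{n-1}/2$. Hence
\[
h_n/\log2\ge\min\{a_{n+1},3\}\ge3-2^{2-a_{n+1}}\ge3-2\omega_n-\omega_{n-1}.
\]
It follows that $V_n=W_n/\log2-\omega_{n-1}$ satisfies $V_{n+1}\ge(1-\eps k_n)V_n+(3-\eps)k_n$. By \eqref{contr}, $\liminf W_n\ge(3-\eps)\log2/\eps$.

With part 3 of Theorem \ref{B} and $\frac12\le\theta_n\le2$, these bounds give
\[
\big(\tfrac32\log2+o(1)\big)/\eps\le\liminf t_n\le\limsup t_n\le(2+o(1))L/\eps ,
\]
which is the stated chain of inequalities.

For almost every $\rho$, every finite word occurs infinitely often in the sequence $(a_n)$. Fix an integer $A\ge L/\log2$. At the end of a sufficiently long block of digits $A$, we have $\theta_n=2+O(\eps)$ and $W_n=(1+O(\eps))L/\eps$. So the upper bound for $t_n$ is attained.

Along a long block of digits $1$, the numbers $\omega_n$ and $W_n$ approach $\frac23$ and $3\log2/\eps$. If such a block is followed by $(a_{n-1},a_n,a_{n+1})=(A,1,1)$, then $W_n=3\log2/\eps+O(L)$ and $\theta_n=\frac12+O(\eps)$. So the lower bound is attained as well. \qed

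\end{document}
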